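\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\KT}{\operatorname{KT}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\meager}{\mathsf{meager}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrG}{\mathcal{G}}
\newcommand{\LangL}{\mathcal{L}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\tv}[1]{\lVert#1\rVert}
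\newcommand{\bv}[1]{[\![#1]\!]}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{convention*}{Convention}

\title{Keisler's Theorem and the Cofinality of the Meager Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\KT(\kappa)$ say that elementarily equivalent structures of size at most $\kappa$ in a countable language have isomorphic ultrapowers over $\omega$.
We prove that $\cof(\meager)=\aleph_1$ implies $\KT(\aleph_1)$, and that $\KT(\aleph_0)$ holds whenever $\cov(\meager)=\cof(\meager)$ is regular.
This leads to exact characterizations. If $\frakb=\frakd$, then $\KT(\aleph_0)$ is equivalent to $\add(\meager)=\cof(\meager)$. If $\frakd=\aleph_1$, then both principles are equivalent to $\non(\meager)=\aleph_1$.
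We also prove that no characterization of this kind exists in general: the truth of either principle is not determined by the values in Cicho\'n's diagram, the continuum and the least cofinality of an ultrapower of $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Under $\CH$, ultrapowers over $\omega$ turn elementary equivalence into isomorphism for structures of size at most $\frakc$ in a countable language. This is Keisler's theorem \cite{Kei}. Without $\CH$, what remains of it depends on the combinatorics of the reals. Our aim is to determine how far the classical cardinal invariants decide the matter.

\begin{convention*}
Filters are proper filters over $\omega$ that contain all cofinite sets. ``Almost all'' means all but finitely many, and ``$U$-most'' means all members of some set in $U$.
\end{convention*}

\begin{defi}[\cite{Goto}]
\begin{enumerate}
\item $\KT(\kappa)$ is the following statement: whenever $\scrA\equiv\scrB$ are structures of size $\le\kappa$ in a countable language, some ultrafilter $U$ satisfies $\scrA^\omega/U\simeq\scrB^\omega/U$.
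\item $\mcf$ is the least value of $\cf(\omega^\omega/U)$ as $U$ ranges over ultrafilters.
\end{enumerate}
\end{defi}

Shelah \cite{ShVive} showed that $\KT(\aleph_0)$ can fail. Golshani and Shelah \cite{GS1} refuted $\KT(\aleph_2)$. They derived $\KT(\aleph_1)$ from $\cov(\meager)=\frakc\land\cf(\frakc)=\aleph_1$ and showed that it holds in the Cohen model. Their argument also derives $\KT(\aleph_0)$ from $\cov(\meager)=\frakc$. In \cite{GS2} they obtained $\KT(\aleph_1)$, with every ultrafilter as a witness, from a hypothesis that amounts to $\cof(\nul)=\aleph_1$. Goto \cite{Goto} proved that $\KT(\aleph_1)$ implies $\frakb=\mcf=\aleph_1$ and that $\KT(\aleph_0)$ implies $\cov(\nul)\le\frakd$. He also forced $\KT(\aleph_1)$ by finite support iterations of length $\omega_1$.

Section \ref{sec:slalom} is preparatory. It translates the problem into the language of slaloms and records two necessary conditions, which contain the inequalities asked about in \cite[\S6]{Goto}. They form the bottom row of Figure \ref{fig}. Our subject is whether these conditions suffice. The results are as follows.

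\begin{enumerate}
\item[(A)] $\KT(\aleph_0)$ holds if $\cov(\meager)=\cof(\meager)$ and this cardinal is regular or equal to $\cof(\nul)$. If moreover its cofinality is $\aleph_1$, then $\KT(\aleph_1)$ holds (Theorem \ref{main}). This covers all the cardinal invariant hypotheses above.
\item[(B)] If $\mcf=\frakd$, or if $\cov(\meager)=\frakd$ is regular, then $\KT(\aleph_0)$ is \emph{equivalent} to $\cov(\meager)=\cof(\meager)$ (Corollary \ref{exact}).
\item[(C)] In general neither necessary condition suffices. There are two models with the same values of $\mcf$, $\frakc$ and all the cardinals in Cicho\'n's diagram, such that $\KT(\aleph_1)$ holds in one and $\KT(\aleph_0)$ fails in the other (Theorem \ref{twomodels}).
\end{enumerate}
When $\frakc=\aleph_2$, this settles for all values of $\non(\meager)$, $\cov(\meager)$, $\mcf$ and $\frakd$ whether each principle is implied, refuted or left undecided (Corollary \ref{complete}). We have not been able to treat the case of a singular $\cov(\meager)=\cof(\meager)<\cof(\nul)$ in (A).

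\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=1.35]
\node (a0) at (0,0) {$\cof(\nul)=\aleph_1$};
\node (a1) at (0,-1) {$\cof(\meager)=\aleph_1$};
\node (a2) at (0,-2) {$\KT(\aleph_1)$};
\node (a3) at (0,-3) {$\non(\meager)=\mcf=\aleph_1$};
\node (b0) at (7.5,0) {$\cov(\meager)=\frakc$};
\node[align=center] (b1) at (7.5,-1) {$\cov(\meager)=\cof(\meager)$,\\ regular or equal to $\cof(\nul)$};
\node (b2) at (7.5,-2) {$\KT(\aleph_0)$};
\node (b3) at (7.5,-3) {$(\exists U)\ \non(\meager)\le\cf(\omega^\omega/U)\le\cov(\meager)$};
\draw[->] (a0)--(a1); \draw[->] (b0)--(b1);
\draw[->,line width=0.6mm] (a1)--(a2); \draw[->,line width=0.6mm] (b1)--(b2);
\draw[->] (a2)--(a3); \draw[->] (b2)--(b3);
\draw[->] (a1)--(b1); \draw[->] (a2)--(b2); \draw[->] (a3)--(b3);
\end{tikzpicture}
\caption{The thick arrows come from (A). By (C), the two lowest vertical arrows do not reverse.}
\label{fig}
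\end{figure}

We close the introduction with notation and the facts that we quote. The inequalities of Cicho\'n's diagram, the equations $\cof(\meager)=\max\{\frakd,\non(\meager)\}$ and $\add(\meager)=\min\{\frakb,\cov(\meager)\}$, and the bounds $\frakb\le\mcf\le\frakd$ are used without comment; see \cite{BJ,Blass}.

\begin{defi}
\begin{enumerate}
\item A \emph{width} is a function $h\in\omega^\omega$ with positive values. An \emph{$h$-slalom} is a member of $\prod_n[\omega]^{\le h(n)}$.
\item We write $\tv{x\in S}=\{n:x(n)\in S(n)\}$, and similarly for other relations. For a filter $F$, $x\le_F y$ means $\tv{x\le y}\in F$.
\item For an ultrafilter $U$, let $\sla(U)$ be the least size of a family $\mathcal S$ of slaloms of a common width such that every $x\in\omega^\omega$ has $\tv{x\in S}\in U$ for some $S\in\mathcal S$.
\end{enumerate}
\end{defi}

For each fixed width, the last cardinal is one of the slalom numbers studied in \cite{CGMRS}.

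\begin{fact}[Bartoszy\'nski, Miller; see {\cite[\S\S2.3--2.4]{BJ}}, \cite{CM}]\label{slalomfact}
Let $h$ be a width.
\begin{enumerate}
\item $\non(\meager)$ is the least size of a family of $h$-slaloms such that for each $x\in\omega^\omega$, some member $S$ makes $\tv{x\in S}$ infinite.
\item $\cov(\meager)$ is the least size of a set $X\subseteq\omega^\omega$ such that no $h$-slalom $S$ makes $\tv{x\in S}$ infinite for all $x\in X$.
\item If $\lim h=\infty$, then $\cof(\nul)$ is the least size of a family of $h$-slaloms such that for each $x\in\omega^\omega$, some member $S$ makes $\tv{x\in S}$ cofinite.
\end{enumerate}
\end{fact}

\begin{fact}\label{guess}
Let $\lambda$ be regular and uncountable. There are countable sets $a_\delta\subseteq\delta$ $(\delta<\lambda)$ such that for each club $C\subseteq\lambda$, the set $a_\delta\cap C$ is cofinal in $\delta$ for some limit ordinal $\delta>0$.
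\end{fact}

For $\lambda=\aleph_1$ take $a_\delta=\delta$. For larger $\lambda$ this follows from Shelah's club guessing theorem \cite[Chapter III, \S2]{ShCA}.

\section{$\KT(\aleph_0)$, $\KT(\aleph_1)$ and slaloms}\label{sec:slalom}

This section collects the model theory that we need. Building isomorphisms from coordinatewise Ehrenfeucht--Fra\"iss\'e games is the method of \cite{GS2}. Comparing a structure of finite sets with a nonstandard extension is the method of \cite{ShVive} and \cite[\S4]{Goto}.

\begin{lem}\label{game}
Let $I$ be an infinite ordinal, $h$ a width and $U$ an ultrafilter. Let $X_n$ be the set of sequences of length at most $n$ with terms in $[I]^{\le h(n)}$. Suppose that $\Sigma\subseteq\prod_nX_n$ satisfies:
\begin{enumerate}
\item for $s,t\in\Sigma$, one of $s(n),t(n)$ is an initial segment of the other for $U$-most $n$;
\item for each $x\in I^\omega$ there is $s\in\Sigma$ such that $x(n)$ belongs to a term of $s(n)$ for $U$-most $n$.
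\end{enumerate}
Then $\scrA^\omega/U\simeq\scrB^\omega/U$ for all $\scrA\equiv\scrB$ of size $\le|I|$ in a countable language.
\end{lem}
\begin{proof}
We may assume that the language $\LangL$ is relational. Write it as an increasing union of finite languages $\LangL_n$, and list the universes as $\{a_i:i\in I\}$ and $\{b_i:i\in I\}$. Fix a winning strategy for the second player in the Ehrenfeucht--Fra\"iss\'e game of length $2nh(n)$ between the $\LangL_n$-reducts.

Given $u\in X_n$, let the first player run through the terms of $u$ in order, and through each term in increasing order, playing $a_i$ and then $b_i$ for each index $i$ met. The strategy produces a partial $\LangL_n$-isomorphism $p_n(u)$, and $u\subseteq v$ implies $p_n(u)\subseteq p_n(v)$. For $s\in\Sigma$, \L o\'s's theorem shows that
\[
p_s=\{([x],[y]):(x(n),y(n))\in p_n(s(n))\text{ for $U$-most }n\}
\]
is a partial $\LangL$-isomorphism between the ultrapowers. These maps form a chain by (1). Their union is total and onto by (2).
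\end{proof}

\begin{lem}\label{translate}
\begin{enumerate}
\item $\KT(\aleph_1)$ holds iff $\sla(U)=\aleph_1$ for some ultrafilter $U$.
\item If $\KT(\aleph_0)$ holds, then $\sla(U)=\cf(\omega^\omega/U)\le\cov(\meager)$ for some ultrafilter $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Every ultrafilter satisfies $\sla(U)\ge\cf(\omega^\omega/U)\ge\aleph_1$, as one sees by taking maxima of slaloms.

Suppose that $\sla(U)=\aleph_1$, with width $h$. Every member of $\omega_1^\omega$ is bounded. So there are $T_\xi\in\prod_n[\omega_1]^{\le h(n)}$ $(\xi<\omega_1)$ such that each $x\in\omega_1^\omega$ has $\tv{x\in T_\xi}\in U$ for some $\xi$. We define $u_\xi\colon\omega\to\omega_1^{<\omega}$ so that $|u_\xi(n)|\le n$, $n-|u_\xi(n)|\to\infty$, and $u_\xi(n)\subseteq u_\eta(n)$ for almost all $n$ whenever $\xi<\eta$.

Let $u_0(n)$ be empty. Obtain $u_{\xi+1}(n)$ by appending $\xi$ to $u_\xi(n)$ if $|u_\xi(n)|<n$, and by doing nothing otherwise. For limit $\delta$, take $\xi_0<\xi_1<\cdots$ cofinal in $\delta$. Choose $n_0<n_1<\cdots$ such that $u_{\xi_0}(n)\subseteq\dots\subseteq u_{\xi_k}(n)$ and $|u_{\xi_k}(n)|\le n-k$ for $n\ge n_k$. Put $u_\delta(n)=u_{\xi_k}(n)$ for $n\in[n_k,n_{k+1})$, and let $u_\delta(n)$ be empty for $n<n_0$. Now replace each term $\zeta$ of $u_\xi(n)$ by $T_\zeta(n)$. The resulting family satisfies Lemma \ref{game} with $I=\omega_1$, so $\KT(\aleph_1)$ holds.

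For the other implications let $\scrA=([\omega]^{<\omega},\subseteq,\preccurlyeq)$, where $a\preccurlyeq b$ means $|a|\le|b|$. Take a countable $\scrB_0\succ\scrA$ with an element $e$ such that $a\preccurlyeq e$ for all $a\in\scrA$. In any $\scrB\succeq\scrB_0$, finitely many atoms are always contained in a common $w\preccurlyeq e$.

Suppose that $\Phi\colon\scrB^\omega/U\to\scrA^\omega/U$ is an isomorphism. Write $\Phi(e)=[E]$ and $h(n)=|E(n)|+1$. For every $w\preccurlyeq e$ in $\scrB^\omega/U$, the element $\Phi(w)$ is represented by an $h$-slalom $S_w$. For $x\in\omega^\omega$, we have $\tv{x\in S_w}\in U$ iff $w$ contains the atom $\Phi^{-1}([n\mapsto\{x(n)\}])$.

Assume $\KT(\aleph_1)$. By compactness, build an elementary chain of countable models $\scrB_\alpha$ $(\alpha<\omega_1)$ with elements $w_\alpha\in\scrB_{\alpha+1}$ such that $w_\alpha\preccurlyeq e$ and $w_\alpha$ contains all atoms of $\scrB_\alpha$. Let $\scrB$ be its union, and take $U$ and $\Phi$ as above. Each atom of $\scrB^\omega/U$ is contained in some $w_\alpha$. Hence $\sla(U)=\aleph_1$.

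Assume $\KT(\aleph_0)$, and take $U$ and $\Phi$ for $\scrB=\scrB_0$. List the atoms of $\scrB$ as $b_0,b_1,\dots$, and choose $v_k\preccurlyeq e$ containing $b_0,\dots,b_k$. Let $\kappa=\cf(\omega^\omega/U)$, let $\seq{f_\alpha:\alpha<\kappa}$ be increasing and cofinal modulo $U$, and put $w_\alpha=[n\mapsto v_{f_\alpha(n)}]$. An atom $[n\mapsto b_{y(n)}]$ is contained in $w_\alpha$ as soon as $y\le_Uf_\alpha$. So each $x$ has $\tv{x\in S_{w_\alpha}}\in U$ for all large $\alpha$. This gives $\sla(U)=\kappa$. Since $\kappa$ is regular, Fact \ref{slalomfact}(2) gives $\kappa\le\cov(\meager)$.
\end{proof}

\begin{cor}\label{necessary}
\begin{enumerate}
\item $\KT(\aleph_1)$ implies $\non(\meager)=\mcf=\aleph_1$.
\item $\KT(\aleph_0)$ implies $\non(\meager)\le\cf(\omega^\omega/U)\le\cov(\meager)$ for some $U$.
\item If $\cov(\meager)=\aleph_1$, then $\KT(\aleph_0)$ and $\KT(\aleph_1)$ are equivalent.
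\end{enumerate}
\end{cor}
\begin{proof}
Combine Lemma \ref{translate} with $\non(\meager)\le\sla(U)$, which holds by Fact \ref{slalomfact}(1).
\end{proof}

\section{$\cov(\meager)=\cof(\meager)$ and $\KT(\aleph_0)$}

The goal of this section is the following theorem.

\begin{thm}\label{main}
Suppose that $\lambda=\cov(\meager)=\cof(\meager)$, and that $\lambda$ is regular or equal to $\cof(\nul)$. Then $\KT(\aleph_0)$ holds, and one ultrafilter works for all pairs of structures. If $\cf(\lambda)=\aleph_1$, then $\KT(\aleph_1)$ holds. In particular, $\cof(\meager)=\aleph_1$ implies $\KT(\aleph_1)$.
\end{thm}

We have only $\lambda$ steps in which to deal with $\frakc$ reals, and a generic slalom catches a given real only infinitely often. The difficulty is to make these $\frakc$ infinite sets fit into one ultrafilter. We shall arrange that each set contains long intervals, and that we know how long one has to wait for them. The intervals of different sets can then be nested.

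Matching on intervals and then bounding the waiting time is the idea of the usual proof that $\cof(\meager)=\max\{\frakd,\non(\meager)\}$. The filter that results is similar in spirit to the construction, under $\CH$, of a point outside all nowhere dense closed P-sets \cite{KvMM}. The use of Cohen generic choices to extend a filter follows \cite{Canjar,GS1}.

\begin{defi}
Let $\Omega=\{f\in\omega^\omega:(\forall n)\,f(n)>n\}$, and let $f,g\in\Omega$.
\begin{enumerate}
\item A set $B\subseteq\omega$ is \emph{$f$-thick} if $[m,f(m))\subseteq B$ for infinitely many $m$. In that case define $\gamma_{B,f}\in\Omega$ by $\gamma_{B,f}(n)=f(m)$, where $m\ge n$ is least with $[m,f(m))\subseteq B$.
\item $\scrG(f,g)$ is the family of all $B\subseteq\omega$ such that for almost all $n$ there is $m$ with
\[
[m,f(m))\subseteq B\cap[n,g(n)).
\]
\item For nonempty $D,D'\subseteq\Omega$, put $\scrG(D,D')=\{B:(\forall f\in D)(\exists g\in D')\,B\in\scrG(f,g)\}$.
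\end{enumerate}
\end{defi}

The members of $\scrG(f,g)$ are infinite, and this family is closed under almost supersets. If $B$ is $f$-thick and $\gamma_{B,f}\le^*g$, then $B\in\scrG(f,g)$. Cofinite sets belong to $\scrG(f,f)$.

\begin{lem}\label{nest}
Let $\seq{D_\alpha:\alpha<\lambda}$ be an increasing sequence of nonempty subsets of $\Omega$. Suppose that $\alpha_0\le\beta_0\le\alpha_1\le\beta_1\le\dots\le\alpha_r\le\beta_r$ and $B_i\in\scrG(D_{\alpha_i},D_{\beta_i})$ for $i\le r$. Then $\bigcap_{i\le r}B_i$ is infinite.
\end{lem}
\begin{proof}
Start with any $f_0\in D_{\alpha_0}$. Given $f_i\in D_{\alpha_i}$, choose $f_{i+1}\in D_{\beta_i}$ with $B_i\in\scrG(f_i,f_{i+1})$. For large $m_{r+1}$ we can then choose $m_r,\dots,m_0$ in turn so that
\[
[m_i,f_i(m_i))\subseteq B_i\cap[m_{i+1},f_{i+1}(m_{i+1})).
\]
Thus $m_0\ge m_{r+1}$ belongs to every $B_i$.
\end{proof}

\begin{lem}\label{generic}
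Let $X_n$ be countable discrete spaces, $\varnothing\ne Y_n\subseteq X_n$ and $f\in\Omega$. Then $\{n:y(n)\in Y_n\}$ is $f$-thick for comeager many $y\in\prod_nX_n$.
\end{lem}
\begin{proof}
For each $k$, the set of $y$ such that $y(n)\in Y_n$ throughout $[m,f(m))$ for some $m\ge k$ is open and dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h(n)=n+1$. Fix a dominating family $\{d_\alpha:\alpha<\lambda\}\subseteq\Omega$.

\smallskip\noindent(\emph{The slaloms.})
We choose $h$-slaloms $T_\delta$ $(\delta<\lambda)$. If $\lambda=\cof(\nul)$, take a family as in Fact \ref{slalomfact}(3).

Otherwise $\lambda$ is regular. Let $\{M_\alpha:\alpha<\lambda\}$ be cofinal in the meager ideal of $\omega^\omega$, and pick $y_\alpha\notin\bigcup_{\beta\le\alpha}M_\beta$. Each meager set contains $y_\alpha$ for only boundedly many $\alpha$. Take $\seq{a_\delta:\delta<\lambda}$ from Fact \ref{guess}. As $a_\delta$ is countable, there is an $h$-slalom $T_\delta$ such that $\tv{y_\beta\in T_\delta}$ is cofinite for all $\beta\in a_\delta$.

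\smallskip\noindent(\emph{The recursion.})
Let $X_n$ be as in Lemma \ref{game} for $I=\omega$. We construct $s_\alpha\in\prod_nX_n$ and a continuous increasing sequence of sets $D_\alpha\subseteq\Omega$ with $|D_\alpha|\le|\alpha|+\aleph_0$, starting from $D_0=\{h\}$. For finite $a\subseteq\lambda$ and $k\in\omega$, let $E(a,k)$ be the set of $n\ge k$ such that
\begin{itemize}
\item $s_\beta(n)\subseteq s_{\beta'}(n)$ for all $\beta<\beta'$ in $a$, and
\item for all $\beta\in a$, the sequence $s_\beta(n)$ has length at most $n-k$ and has $T_\beta(n)$ as a term.
\end{itemize}
For finite $a\subseteq\alpha$ put
\[
H_\alpha(a,k)=(\omega\setminus E(a,k+1))\cup E(a\cup\{\alpha\},k).
\]

Suppose that $D_\alpha$ and $\seq{s_\beta:\beta<\alpha}$ are given. Whether $n\in H_\alpha(a,k)$ depends only on the value of $s_\alpha(n)$, and some value makes it true. Indeed, if $n\in E(a,k+1)$, append $T_\alpha(n)$ to $s_{\max a}(n)$, or to the empty sequence if $a=\varnothing$. There are fewer than $\cov(\meager)$ triples $(a,k,f)$ with $f\in D_\alpha$. So Lemma \ref{generic} lets us choose $s_\alpha$ such that every $H_\alpha(a,k)$ is $f$-thick for every $f\in D_\alpha$. Form $D_{\alpha+1}$ by adding to $D_\alpha$ the function $d_\alpha$ and all the functions $\gamma_{H_\alpha(a,k),f}$ for $f\in D_\alpha$. Then
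\begin{equation}\label{Hlevel}
H_\alpha(a,k)\in\scrG(D_\alpha,D_{\alpha+1}).
\end{equation}

\smallskip\noindent(\emph{Catching every real.})
We show that
\begin{equation}\label{catch}
(\forall x\in\omega^\omega)(\exists\delta<\lambda)\quad\tv{x\in T_\delta}\in\scrG(D_\delta,D_\delta).
\end{equation}
If $\lambda=\cof(\nul)$, this is clear, since some $\tv{x\in T_\delta}$ is cofinite. So let $\lambda$ be regular and fix $x$. By Lemma \ref{generic} and $|D_\alpha|<\lambda$, for each $\alpha$ there is $\sigma(\alpha)<\lambda$ such that $\tv{x=y_\beta}$ is $f$-thick for all $f\in D_\alpha$ and all $\beta\ge\sigma(\alpha)$. Since $\bigcup_\alpha D_\alpha$ is dominating, for each $\beta\ge\sigma(\alpha)$ there is $\tau(\alpha,\beta)<\lambda$ with
\[
\tv{x=y_\beta}\in\scrG(D_\alpha,D_{\tau(\alpha,\beta)}).
\]
Let $C$ be the club of ordinals closed under $\sigma$ and $\tau$. Take a limit $\delta>0$ such that $a_\delta\cap C$ is cofinal in $\delta$. Then $\delta\in C$.

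Given $f\in D_\delta$, pick $\alpha<\delta$ with $f\in D_\alpha$, and pick $\beta\in a_\delta\cap C$ above $\alpha$. We have $\sigma(\alpha)<\beta$ and $\tau(\alpha,\beta)<\delta$. So $\tv{x=y_\beta}\in\scrG(f,g)$ for some $g\in D_\delta$. As $\tv{x=y_\beta}\subseteq^*\tv{x\in T_\delta}$, this proves \eqref{catch}.

\smallskip\noindent(\emph{The ultrafilter.})
Consider all the sets $E(a,k)$ together with all members of $\bigcup_{\delta<\lambda}\scrG(D_\delta,D_\delta)$. We claim that finitely many of them always have infinite intersection.

Finitely many sets of the first kind include a single $E(a,k)$, say with $a=\{\alpha_0<\dots<\alpha_{r-1}\}$. Starting from $E(\varnothing,k+r)=[k+r,\omega)$ and applying the definition of $H_\alpha$ once for each $\alpha_i$, we get
\[
E(a,k)\supseteq[k+r,\omega)\cap\bigcap_{i<r}H_{\alpha_i}(a\cap\alpha_i,\,k+r-1-i).
\]
By \eqref{Hlevel}, it is therefore enough to intersect one member of each $\scrG(D_{\alpha_i},D_{\alpha_i+1})$ with finitely many members of families $\scrG(D_\delta,D_\delta)$. Arrange the pairs $(\alpha_i,\alpha_i+1)$ and $(\delta,\delta)$ lexicographically. The $\alpha_i$ are distinct, so each pair ends no later than the next one begins. Lemma \ref{nest} now proves the claim.

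Let $U$ be an ultrafilter containing all these sets. Then $\Sigma=\{s_\alpha:\alpha<\lambda\}$ satisfies (1) of Lemma \ref{game} because $E(\{\alpha,\beta\},0)\in U$. It satisfies (2) by \eqref{catch} and $E(\{\delta\},0)\in U$. Hence $U$ witnesses $\KT(\aleph_0)$ for all pairs.

Finally suppose that $\cf(\lambda)=\aleph_1$. Let $S_\alpha(n)$ be the union of the terms of $s_\alpha(n)$. These slaloms have width $(n+1)^2$ and increase modulo $U$. A cofinal subsequence shows that $\sla(U)=\aleph_1$, and Lemma \ref{translate} gives $\KT(\aleph_1)$.
\end{proof}

\begin{cor}\label{exact}
Suppose that $\mcf=\frakd$, or that $\cov(\meager)=\frakd$ is regular. Then $\KT(\aleph_0)$ holds iff $\cov(\meager)=\cof(\meager)$. In particular:
\begin{enumerate}
\item if $\frakb=\frakd$, then $\KT(\aleph_0)$ holds iff $\add(\meager)=\cof(\meager)$;
\item if $\frakd=\aleph_1$, then $\KT(\aleph_0)$, $\KT(\aleph_1)$ and $\non(\meager)=\aleph_1$ are equivalent.
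\end{enumerate}
\end{cor}
\begin{proof}
In both cases $\frakd$ is regular. If $\cov(\meager)=\cof(\meager)$, then this cardinal is $\frakd$, and Theorem \ref{main} applies. Conversely, $\KT(\aleph_0)$ gives $\non(\meager),\mcf\le\cov(\meager)$ by Corollary \ref{necessary}. Hence $\cof(\meager)=\max\{\frakd,\non(\meager)\}\le\cov(\meager)$. Item (1) is a special case, and (2) follows using Corollary \ref{necessary}(3).
\end{proof}

\begin{rmk}
It is consistent that $\cof(\meager)=\aleph_1<\non(\nul)$ \cite[\S7.5]{BJ}. Every such model satisfies $\KT(\aleph_1)$, although $\cov(\meager)<\frakc$ and $\cof(\nul)>\aleph_1$ hold there.
\end{rmk}

\section{$\non(\meager)=\mcf=\aleph_1$ does not imply $\KT(\aleph_1)$}

Corollary \ref{exact}(2) suggests that the necessary conditions of Corollary \ref{necessary} might always suffice. We now refute this for $\KT(\aleph_1)$. The plan is to leave only one near coherence class of ultrafilters with cofinality $\aleph_1$, and to make $\sla$ large on that class.

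\begin{defi}[\cite{BlassNCF}]
Filters $W$ and $U$ are \emph{nearly coherent} if there is a finite-to-one $\pi\colon\omega\to\omega$ such that $\pi[A]\cap\pi[B]\ne\varnothing$ for all $A\in W$ and $B\in U$.
\end{defi}

Write $\pi(W)=\{A:\pi^{-1}[A]\in W\}$. When $U$ is an ultrafilter, the condition says that $\pi(W)\subseteq\pi(U)$.

\begin{thm}\label{model}
Let $V$ satisfy $\mathrm{GCH}$ and $\diamondsuit(\{\alpha<\omega_2:\cf(\alpha)=\omega_1\})$. There is a ccc extension $V^*$ in which $\non(\meager)=\aleph_1$, $\cov(\meager)=\frakc=\aleph_2$, and some P-point $U$ satisfies:
\begin{enumerate}
\item $\cf(\omega^\omega/U)=\aleph_1$;
\item $\sla(U)=\aleph_2$;
\item if a filter $W$ is not nearly coherent with $U$, then every subset of $\omega^\omega$ of size $\aleph_1$ is $\le_W$-bounded.
\end{enumerate}
\end{thm}

Fix in $V$ a Luzin set $\{c_j:j<\omega_1\}\subseteq2^\omega$, listed without repetition. Below, $V'$ denotes a ccc extension of $V$. A set is \emph{$F$-positive} if it meets every member of $F$.

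\begin{defi}
Work in $V'$.
\begin{enumerate}
\item (L) is the statement that for each dense open $O\subseteq2^\omega$, the set $\{j:c_j\in O\}$ contains a club.
\item A filter $F$ is \emph{good} if for every $x\in\omega^\omega$ and every decreasing sequence $\seq{X_k:k\in\omega}$ of $F$-positive sets, there are an $F$-positive $Y$ and $g\in\omega^\omega\cap V$ such that $Y\subseteq^*X_k$ for all $k$ and $x\le g$ on $Y$.
\end{enumerate}
\end{defi}

The statement (L) holds in $V$, and it implies $\non(\meager)=\aleph_1$. An ultrafilter $U$ is good iff it is a P-point and $\omega^\omega\cap V$ is cofinal in $\omega^\omega/U$. When we verify these properties in an extension, we choose names for which the hypotheses are forced by the trivial condition.

\begin{lem}\label{extend}
If $\CH$ holds in $V'$, then every good filter $F$ extends to a good ultrafilter.
\end{lem}
\begin{proof}
List $\mathcal P(\omega)\times\omega^\omega$ as $\{(Z_\xi,x_\xi):\xi<\omega_1\}$. We choose a $\subseteq^*$-decreasing sequence of $F$-positive sets $Y_\xi$. At stage $\xi$, goodness gives a positive pseudo-intersection of the earlier sets on which $x_\xi$ is bounded by a function in $V$. Its intersection with $Z_\xi$ or with $\omega\setminus Z_\xi$ is positive, and we call that set $Y_\xi$. The sets $Y_\xi$ generate the required ultrafilter.
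\end{proof}

\begin{lem}\label{cohen}
Suppose that in $V'$, (L) holds, $U$ is a good ultrafilter and $h$ is a width. Let $z\in\omega^\omega$ be Cohen over $V'$. Then $V'[z]$ satisfies (L), and $U$ together with the sets $\tv{z\notin S}$, for $h$-slaloms $S\in V'$, generates a good filter.
\end{lem}
\begin{proof}
List the forcing $\omega^{<\omega}$ as $\{p_i:i\in\omega\}$. If $\dot O$ names a dense open set, then each
\[
O_i=\bigcup\{[\sigma]:\text{some $q\le p_i$ forces }[\sigma]\subseteq\dot O\}
\]
is dense open. For club many $j$ we have $c_j\in\bigcap_iO_i$, and then $c_j\in\dot O$ is forced. So (L) is preserved.

The generated family has a base of sets $A\cap\tv{z\notin S}$, where $A\in U$ and $S\in V'$ is a $kh$-slalom for some $k\ge1$. For a name $\dot X$ put
\[
v(p,n,\dot X)=\{m:\text{some $q\le p$ forces }n\in\dot X\land\dot z(n)=m\}.
\]
Then $\dot X$ is forced to meet every basic set iff
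\begin{equation}\label{test}
\{n:|v(p,n,\dot X)|>kh(n)\}\in U\quad\text{for all $p$ and $k$}.
\end{equation}
Indeed, if \eqref{test} holds, then given $p$, $A$ and $S$ we can pick $n\in A$ and $m\in v(p,n,\dot X)\setminus S(n)$. If it fails for $p$ and $k$, let $A\in U$ be the complement of the displayed set and let $S(n)=v(p,n,\dot X)$ on $A$. Then $p$ forces $\dot X\cap A\cap\tv{\dot z\notin S}=\varnothing$. Since $\omega$ satisfies \eqref{test}, we do get a proper filter.

Let $\dot x$ and $\seq{\dot X_k}$ be as in the definition of goodness. The sets
\[
D_k=\{n:(\forall i\le k)\ |v(p_i,n,\dot X_k)|>kh(n)\}
\]
belong to $U$. Take a pseudo-intersection $B\in U$ with $B\subseteq D_0$. For $n\in B$ let $k(n)$ be the largest $k\le n$ with $n\in D_k$, so that $k(n)\to\infty$ along $B$. Let $\dot Y$ name $\{n\in B:n\in\dot X_{k(n)}\land\dot x(n)\le g(n)\}$, where $g(n)$ is chosen so large that
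\[
|v(p_i,n,\dot Y)|>k(n)h(n)\quad\text{for all }i\le k(n).
\]
This is possible because it takes only finitely many witnesses $q$, and each can be extended to decide $\dot x(n)$. By \eqref{test}, $\dot Y$ is forced to be positive. It is also forced to be almost contained in each $\dot X_k$. Finally take $g'\in V$ with $g\le_Ug'$ and intersect $\dot Y$ with $\tv{g\le g'}$.
\end{proof}

The next forcing is a variant of one due to Mildenberger, Shelah and Tsaban \cite{MST}, who used sets with long gaps to make $\mcf$ large while keeping $\non(\meager)$ small. The additional point here is to place the gaps so that a given P-point is spared.

\begin{lem}\label{mathias}
Suppose that in $V'$, $\CH$ and (L) hold, $U$ is a good ultrafilter, and $W$ is a filter not nearly coherent with $U$. Then some $\sigma$-centered poset $\Q$ of size $\aleph_1$ forces that (L) holds, that $U$ generates a good filter, and that $\omega^\omega\cap V'$ is $\le_W$-bounded.
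\end{lem}
\begin{proof}
(\emph{Construction.}) Fix a large regular $\theta$. By recursion on $j<\omega_1$ we choose the following objects.
\begin{itemize}
\item A countable $M_j\prec H(\theta)$ that includes $\bigcup_{i<j}N_i$ and contains $U$, $c_j$ and $\seq{C_i:i<j}$. Using $\CH$, we make sure that each member of $H(\omega_1)$ lies in $M_j$ for all large $j$.
\item A pseudo-intersection $K_j\in U$ of $U\cap M_j$, and a countable $N_j\prec H(\theta)$ including $M_j\cup\{K_j\}$.
\item A strictly increasing $\varphi_j\in\Omega$ that dominates $N_j\cap\omega^\omega$.
\item Sets $A_j\in W$ and $B_j,C_j\in U$, as follows.
\end{itemize}
Put $e_0=0$, $e_{k+1}=\varphi_j(e_k)$ and $I_k=[e_k,e_{k+1})$. For $r<3$, consider the finite-to-one map with value $\lfloor(k+r)/3\rfloor$ on $I_k$. None of these three maps witnesses near coherence. So there are $A_j\in W$ and $B_j\in U$ such that $|k-l|>2$ whenever $A_j$ meets $I_k$ and $B_j$ meets $I_l$. Let $C_j$ be the union of all $I_k$ such that $B_j$ meets some $I_l$ with $|k-l|\le1$. Since $\varphi_j$ maps $I_k$ into $I_{k+1}$, we have
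\begin{align}
n\in A_j&\implies[n,\varphi_j(n)]\cap C_j=\varnothing,\label{gap}\\
n\in B_j\land n\le\varphi_j(m)&\implies[m,\varphi_j(n)]\subseteq C_j.\label{room}
\end{align}

Let $\Q=2^{<\omega}\times[\omega_1]^{<\omega}$. Put $(t,b)\le(s,a)$ if $s\subseteq t$, $a\subseteq b$, and every $n\ge|s|$ with $t(n)=1$ belongs to $C_i$ for all $i\in a$. This poset is $\sigma$-centered. It adds an infinite set $Z$ with $Z\subseteq^*C_j$ for all $j$. By \eqref{gap}, $\min(Z\setminus n)>\varphi_j(n)$ for almost all $n\in A_j$. Hence $\omega^\omega\cap V'$ becomes $\le_W$-bounded.

Let $\Q_j=\{(s,a)\in\Q:a\subseteq j\}$. This is a countable poset in $M_j$. Two of its members are compatible in $\Q_j$ iff they are compatible in $\Q$. We say that a condition is \emph{compatible with a set} $R$ if it is compatible with a member of $R$.

\begin{claim*}
Let $\seq{R_n:n\in\omega}\in N_j$ be a sequence of subsets of $\Q_j$. Suppose that each $p\in\Q_j$ is compatible with $R_n$ for almost all $n\in K_j$. Then each $q\in\Q$ is compatible with $R_n$ for $U$-most $n$.
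\end{claim*}

To prove the claim, let $q=(s,a)$. For $m\ge|s|$ let $p_m=(s_m,a\cap j)$, where $s_m$ is $s$ padded with zeros to length $m$. For almost all $n\in K_j$ there is a largest $\ell(n)\in[|s|,n]$ such that $p_{\ell(n)}$ is compatible with $R_n$, and $\ell(n)\to\infty$ along $K_j$. Working in $N_j$, choose a common extension $(t_n,b_n)\in\Q_j$ of $p_{\ell(n)}$ and a member of $R_n$.

The functions $n\mapsto|t_n|$ and $m\mapsto\max\{n\in K_j:\ell(n)\le m\}$, set to $0$ where undefined, belong to $N_j$. So for each $i\in a\setminus j$ we have $|t_n|\le\varphi_i(n)$ and $n\le\varphi_i(\ell(n))$ for almost all $n\in K_j$. By \eqref{room}, for $U$-most $n$ the interval $[\ell(n),|t_n|)$ is included in $C_i$ for all $i\in a\setminus j$. For such $n$, the condition $(t_n,b_n\cup a)$ extends both $q$ and $(t_n,b_n)$. The claim is proved.

\smallskip\noindent(\emph{Preservation of} (L).)
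Let $\dot O$ name a dense open set. For $\sigma\in2^{<\omega}$, let $R_\sigma$ be a maximal antichain in the set of conditions forcing $[\sigma]\subseteq\dot O$. For $p\in\Q$, the set $O_p=\bigcup\{[\sigma]:p\text{ is compatible with }R_\sigma\}$ is dense open.

By (L) and a diagonal intersection, club many $j$ have the following properties: $c_j\in O_p$ for all $p\in\Q_j$, the sequence $\seq{R_\sigma:\sigma\in2^{<\omega}}$ belongs to $M_j$, and all $R_\sigma$ are included in $\Q_j$. For such $j$, the set $\bigcup_{\sigma\subseteq c_j}R_\sigma$ belongs to $M_j$ and is predense in $\Q_j$. The claim, applied to a constant sequence, shows that it is predense in $\Q$. So $c_j\in\dot O$ is forced.

\smallskip\noindent(\emph{Goodness.})
Let $\dot x$ and $\seq{\dot X_k}$ be as in the definition. Let $R(n,k,v)$ be a maximal antichain in the set of conditions forcing $n\in\dot X_k\land\dot x(n)=v$. Take $j$ such that this system belongs to $M_j$ and all its antichains are included in $\Q_j$. In $M_j$, list $\Q_j$ as $\{p_i:i\in\omega\}$ and put
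\[
D_k=\Bigl\{n:(\forall i\le k)\ p_i\text{ is compatible with }\bigcup\nolimits_vR(n,k,v)\Bigr\}.
\]
We have $D_k\in U$, since otherwise some $p_i$ would force $\dot X_k$ to miss a member of $U$. So $K_j\subseteq^*D_k$.

For $n\in D_0$ let $k(n)$ be the largest $k\le n$ with $n\in D_k$. Let $g(n)$ be least such that every $p_i$ with $i\le k(n)$ is compatible with $R_n=\bigcup_{v\le g(n)}R(n,k(n),v)$. For $n\notin D_0$ put $R_n=\varnothing$ and $g(n)=0$. Then $\seq{R_n}\in M_j$ and $k(n)\to\infty$ along $K_j$, so the claim applies. It shows that
\[
Y=\{n\in K_j:R_n\text{ meets the generic filter}\}
\]
is forced to meet every member of $U$. Also $Y\subseteq^*X_k$ for all $k$, and $x\le g$ on $Y$. As in Lemma \ref{cohen}, we shrink $Y$ to replace $g$ by a function in $V$.
\end{proof}

\begin{lem}\label{limit}
Let $\seq{\P_\alpha:\alpha\le\delta}\in V$ be a finite support iteration of ccc posets of limit length, with extensions $V_\alpha$. Suppose it is forced that each $V_\alpha$ $(\alpha<\delta)$ satisfies (L), and that $\seq{U_\alpha:\alpha<\delta}$ is increasing, where $U_\alpha$ is a good ultrafilter of $V_\alpha$. Then $V_\delta$ satisfies (L), and $\bigcup_{\alpha<\delta}U_\alpha$ generates a good filter $F$. If $\cf(\delta)>\omega$, then $F$ is an ultrafilter.
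\end{lem}
\begin{proof}
If $\cf(\delta)>\omega$, every real appears at an earlier stage and the assertions follow at once. So let $\delta_0<\delta_1<\cdots$ be cofinal in $\delta$.

Let $\dot O$ name a dense open set. In $V_{\delta_i}$, let $O_i$ be the union of all $[\sigma]$ such that some condition of the quotient forcing forces $[\sigma]\subseteq\dot O$. It is dense open. By the ccc, there is a club $C\in V$ such that $c_j\in\dot O_i$ is forced for all $j\in C$ and all $i$. Every condition lies in some $\P_{\delta_i}$, so for $j\in C$ it has an extension forcing $c_j\in\dot O$. Thus (L) holds.

Let $\dot x$ and $\seq{\dot X_k}$ be as in the definition of goodness. In $V_{\delta_i}$, let $D^i_k$ be the set of $n$ such that some condition of the quotient forces $n\in\dot X_k$. Positivity gives $D^i_k\in U_{\delta_i}$. Since $U_{\delta_i}$ is a P-point, there are $B_i\in U_{\delta_i}$ and $k_i\colon B_i\to[i,\omega)$ tending to infinity with $n\in D^i_{k_i(n)}$ for all $n\in B_i$. For $n\in B_i$ choose a condition $q^i_n$ of the quotient that forces $n\in\dot X_{k_i(n)}$ and $\dot x(n)=f_i(n)$, for some value $f_i(n)$.

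Each $f_i$ is bounded modulo $U_{\delta_i}$ by a function in $V$. By the ccc, a single $g\in V$ is forced to work for all $i$. Shrinking $B_i$, we may assume that $f_i\le g$ on $B_i$. In $V_\delta$ put
\[
Y=\bigcup_{i\in\omega}\{n\in B_i:n\in X_{k_i(n)}\land x(n)\le g(n)\}.
\]
The $i$-th set is included in $X_k$ for $i\ge k$, and almost included in it for $i<k$. So $Y\subseteq^*X_k$.

To see that $Y$ is positive, let $p\in\P_{\delta_i}$ and let $\dot A$ be a $\P_{\delta_i}$-name for a member of $U_{\delta_i}$. In an extension $V_{\delta_i}$ by a generic filter containing $p$, pick $n\in A\cap B_i$. Then $q^i_n$ forces $n\in\dot Y\cap A$. So $p$ does not force $\dot Y\cap\dot A=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Write $H(\omega_2)$ as a continuous increasing union of sets $H_\alpha$ $(\alpha<\omega_2)$ of size $\aleph_1$. Fix $\Gamma_\alpha\subseteq H_\alpha$ such that each $\Gamma\subseteq H(\omega_2)$ satisfies $\Gamma\cap H_\alpha=\Gamma_\alpha$ for stationarily many $\alpha$ of cofinality $\omega_1$.

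We build a finite support iteration $\seq{\P_\alpha:\alpha\le\omega_2}$ together with increasing good ultrafilters $U_\alpha$, preserving (L). The iterands are ccc orderings of subsets of $\omega_1$. So for $\alpha<\omega_2$ we may take $\P_\alpha\subseteq H(\omega_2)$ of size at most $\aleph_1$, and $V_\alpha$ satisfies $\CH$. Let $U_0$ be any P-point of $V$.

If $\cf(\alpha)=\omega_1$ and $\Gamma_\alpha$ is a $\P_\alpha$-name whose value is a filter not nearly coherent with $U_\alpha$, apply Lemma \ref{mathias} to that filter. At all other stages apply Lemma \ref{cohen}. By bookkeeping, each width of the final model is used at cofinally many successor stages. Lemmas \ref{extend} and \ref{limit} provide $U_\alpha$ at successors and limits.

Let $V^*=V_{\omega_2}$ and $U=U_{\omega_2}$. Then $\frakc=\aleph_2$, the Cohen reals give $\cov(\meager)=\aleph_2$, and (L) gives $\non(\meager)=\aleph_1$. As $U$ is good and $V$ satisfies $\CH$, it is a P-point satisfying (1). Any $\aleph_1$ slaloms of width $h$ lie in some $V_\alpha$. A later stage that uses $h$ adds a real $z$ with $\tv{z\notin S}\in U$ for each of them. This proves (2).

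For (3), let $W$ be given, with name $\dot W$. Let $\Gamma$ be the set of pairs $(\tau,p)$ such that $\tau$ is a nice name for a subset of $\omega$ and $p\Vdash\tau\in\dot W$. By the ccc and a closure argument, there is a club in $V$ whose members $\alpha$ of cofinality $\omega_1$ satisfy the following.
\begin{itemize}
\item $H_\alpha\cap\P_{\omega_2}=\P_\alpha$, and the nice names in $H_\alpha$ are exactly the nice $\P_\alpha$-names.
\item For each such name $\tau$, some maximal antichain deciding $\tau\in\dot W$ is included in $\P_\alpha$.
\item For each finite-to-one $\pi\in V_\alpha$ there are $A\in W\cap V_\alpha$ and $B\in U_\alpha$ with $\pi[A]\cap\pi[B]=\varnothing$.
\end{itemize}
For these $\alpha$, the set $\Gamma\cap H_\alpha$ is a $\P_\alpha$-name for $W\cap V_\alpha$, and this filter is not nearly coherent with $U_\alpha$. Hence Lemma \ref{mathias} is applied to $W\cap V_\alpha$ at unboundedly many stages $\alpha$. Any $\aleph_1$ functions lie in one of these models $V_\alpha$, so they are $\le_W$-bounded.
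\end{proof}

\begin{lem}\label{image}
If $U$ is an ultrafilter and $\pi$ is finite-to-one, then $\sla(\pi(U))=\sla(U)$.
\end{lem}
\begin{proof}
For an $h$-slalom $S$ put $S^\pi(m)=\bigcup_{\pi(n)=m}S(n)$. This has width $h^\pi(m)=1+\sum_{\pi(n)=m}h(n)$. If $\tv{x\circ\pi\in S}\in U$, then $\tv{x\in S^\pi}\in\pi(U)$. So $\sla(\pi(U))\le\sla(U)$.

Conversely, given $x$, let $x'(m)$ code the restriction of $x$ to $\pi^{-1}\{m\}$. Given an $h$-slalom $T$, let $S(n)$ be the set of values at $n$ of the functions coded in $T(\pi(n))$. Then $S$ has width $h\circ\pi$, and $\tv{x'\in T}\in\pi(U)$ implies $\tv{x\in S}\in U$.
\end{proof}

\begin{cor}\label{failone}
In $V^*$ we have $\non(\meager)=\mcf=\aleph_1$ and $\KT(\aleph_0)$, but $\KT(\aleph_1)$ fails.
\end{cor}
\begin{proof}
$\KT(\aleph_0)$ holds because $\cov(\meager)=\frakc$. Let $W$ be an ultrafilter. If it is nearly coherent with $U$, then $\sla(W)=\sla(U)=\aleph_2$ by Lemma \ref{image}. Otherwise $\sla(W)\ge\cf(\omega^\omega/W)=\aleph_2$ by Theorem \ref{model}(3). Now apply Lemma \ref{translate}(1).
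\end{proof}

\section{$\KT(\aleph_0)$ in random extensions}

Adding random reals to $V^*$ turns the failure of $\KT(\aleph_1)$ into a failure of $\KT(\aleph_0)$. Let $\B$ be the measure algebra of $2^{\omega_1}$, with measure $\mu$, and let $\bv{\cdot}$ denote Boolean values.

\begin{thm}\label{twomodels}
If $\ZFC$ is consistent, then each of $\KT(\aleph_1)$ and $\neg\KT(\aleph_0)$ is consistent with
\begin{equation}\label{values}
\non(\meager)=\cov(\meager)=\non(\nul)=\mcf=\aleph_1<\frakd=\frakc=\aleph_2.
\end{equation}
\end{thm}

Note that \eqref{values} fixes every entry of Cicho\'n's diagram. It also implies both necessary conditions in Figure \ref{fig}.

\begin{lem}\label{randomone}
Suppose that $\non(\meager)=\mcf=\aleph_1$ and $\frakd=\frakc=\aleph_2$. Then $\B$ forces \eqref{values}. If $\KT(\aleph_1)$ also holds, then $\B$ preserves it.
\end{lem}
\begin{proof}
The $\aleph_1$ random reals form a non-null set, so $\cov(\meager)=\non(\nul)=\aleph_1$ in the extension. As $\B$ is ccc, $\omega^\omega$-bounding and of size $\frakc$, we keep $\frakd=\frakc=\aleph_2$. Extending an ultrafilter does not change the cofinality of its ultrapower of $\omega$, again by bounding. So $\mcf=\aleph_1$.

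Let $r\in2^{\omega_1}$ be the generic point. For $\alpha<\omega_1$, list the continuous functions from $2^\alpha$ to $\omega$ as $\{\psi^\alpha_i:i\in\omega\}$. A name $\dot x$ for a member of $\omega^\omega$ depends only on the coordinates below some $\alpha$. So there is a ground model function $y$ with
\[
\mu\bigl(\bv{\dot x(n)\ne\psi^\alpha_{y(n)}(\dot r|\alpha)}\bigr)<2^{-n}\quad\text{for all }n.
\]
For a ground model slalom $S$ put $S^\alpha(n)=\{\psi^\alpha_i(r|\alpha):i\in S(n)\}$. The Borel--Cantelli lemma gives $\tv{y\in S}\subseteq^*\tv{x\in S^\alpha}$.

If a family $\mathcal S$ witnesses $\non(\meager)=\aleph_1$ as in Fact \ref{slalomfact}(1), then $\{S^\alpha:S\in\mathcal S,\ \alpha<\omega_1\}$ does so in the extension. In the same way, $\sla(U)=\aleph_1$ implies $\sla(U')=\aleph_1$ for every ultrafilter $U'\supseteq U$ of the extension. Lemma \ref{translate}(1) finishes the proof.
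\end{proof}

\begin{lem}\label{randomtwo}
Over the model $V^*$ of Theorem \ref{model}, $\B$ forces $\neg\KT(\aleph_1)$.
\end{lem}
\begin{proof}
Suppose that $b$ forces that $\dot W$ is an ultrafilter and that slaloms $\dot S_\xi$ $(\xi<\omega_1)$ witness $\sla(\dot W)=\aleph_1$. We may assume that their common width $h$ lies in $V^*$. There are $g_\xi\in V^*$ such that $b$ forces $\dot S_\xi(n)\subseteq g_\xi(n)$ for almost all $n$.

Consider the filter $W_0=\{A:b\Vdash A\in\dot W\}$ of $V^*$. If some $x$ satisfied $g_\xi\le_{W_0}x$ for all $\xi$, then $b$ would force $\tv{x\in\dot S_\xi}\notin\dot W$ for all $\xi$. So by Theorem \ref{model}(3), there is a finite-to-one $\pi$ with $\pi(W_0)\subseteq\pi(U)$.

For $A\in\pi(U)$, the element $b_A=b\wedge\bv{A\in\pi(\dot W)}$ is therefore nonzero. The map $A\mapsto b_A$ is monotone for $\subseteq^*$ and preserves finite meets. Since $\pi(U)$ is a P-point, the infimum of $\mu(b_A)$ is attained at some $A_0$. Then $b'=b_{A_0}$ lies below every $b_A$, so it forces $\pi(U)\subseteq\pi(\dot W)$.

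In the notation of Lemma \ref{image}, put
\[
T_\xi(m)=\{v:\mu(b'\wedge\bv{v\in\dot S^\pi_\xi(m)})\ge2^{-m}\}.
\]
These slaloms belong to $V^*$ and have width $2^mh^\pi(m)$. As $\sla(\pi(U))=\aleph_2$, some $x\in V^*$ has $\tv{x\notin T_\xi}\in\pi(U)$ for all $\xi$. By the Borel--Cantelli lemma, $b'$ forces $x(m)\notin\dot S^\pi_\xi(m)$ for almost all $m\in\tv{x\notin T_\xi}$. Hence $b'$ forces $\tv{x\circ\pi\in\dot S_\xi}\notin\dot W$ for all $\xi$, a contradiction. The conclusion follows from Lemma \ref{translate}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twomodels}]
Start from $L$. After adding $\aleph_2$ Cohen reals, $\KT(\aleph_1)$ holds by \cite[\S3]{GS1}; see also \cite[Theorem 5.1]{Goto}. That model satisfies the hypotheses of Lemma \ref{randomone}, by Corollary \ref{necessary}(1). Its $\B$-extension therefore satisfies \eqref{values} and $\KT(\aleph_1)$.

The $\B$-extension of $V^*$ satisfies \eqref{values} and $\neg\KT(\aleph_1)$, by Lemmas \ref{randomone} and \ref{randomtwo}. Since $\cov(\meager)=\aleph_1$ there, Corollary \ref{necessary}(3) shows that $\KT(\aleph_0)$ fails.
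\end{proof}

\begin{cor}\label{complete}
For $\frakc=\aleph_2$, the following table covers all cases.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$\max\{\non(\meager),\mcf\}$ & $\cov(\meager)$ & $\frakd$ & $\KT(\aleph_0)$ & $\KT(\aleph_1)$\\ \hline
$\aleph_1$ & $\aleph_1$ & $\aleph_1$ & true & true\\
$\aleph_1$ & $\aleph_1$ & $\aleph_2$ & independent & independent\\
$\aleph_1$ & $\aleph_2$ & $\aleph_2$ & true & independent\\
$\aleph_2$ & $\aleph_1$ & any & false & false\\
$\aleph_2$ & $\aleph_2$ & $\aleph_2$ & true & false
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
The entries ``true'' come from Theorem \ref{main}, and the entries ``false'' from Corollary \ref{necessary}. The second row is Theorem \ref{twomodels}. For the last entry of the third row, compare the Cohen model with Corollary \ref{failone}.
\end{proof}

\section{Open questions}

In the proof of Theorem \ref{main}, regularity was needed only for \eqref{catch}.

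\begin{question}
\begin{enumerate}
\item Does $\cov(\meager)=\cof(\meager)$ imply $\KT(\aleph_0)$ when this cardinal is singular and smaller than $\cof(\nul)$?
\item Is the failure of $\KT(\aleph_0)$ consistent with $\non(\meager)<\cov(\meager)$?
\end{enumerate}
\end{question}

\end{document}
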